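\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\title[Weighted Domination and Projective Dimension]{Projective Dimension, Weighted Domination, and Symbolic Powers of Edge Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Projective dimension, edge ideal, graph domination, inertia, symbolic power, independence complex}
\subjclass[2020]{13D02, 13F55, 05C69, 05C50, 05E45}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
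\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{abstract}
Dao and Schweig bounded the projective dimension of an edge ideal using two domination parameters. We replace both by a single stronger parameter, defined through the eigenvalues of weighted dominating sets. The new bound is exact for chordal graphs and can beat every bound produced by their inductive scheme. We also extend both of their bounds, with best possible constants, to all symbolic powers.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph on $n$ vertices, and let $\pd(G)$ be the projective dimension of $S/I(G)$, where $I(G)$ is the edge ideal of $G$ in a polynomial ring $S$ over a field ${\bf k}$. Since this number can vary with the field, one looks for combinatorial estimates rather than a formula.

\begin{question}
Which domination properties of $G$ force $\pd(G)$ to be small over every field? Do they also constrain the symbolic powers $I(G)^{(s)}$?
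\end{question}

The basic answer to the first question is due to Dao and Schweig \cite[Corollary 4.2]{ds}. If $G$ has no isolated vertices, then
\begin{equation}\label{old}
n-i(G)\leq \pd(G)\leq n-\max\{\epsilon(G),\tau(G)\},
\end{equation}
where $i$, $\epsilon$ and $\tau$ are domination parameters recalled in Section \ref{background}. The upper bound is the algebraic counterpart of connectivity theorems for the independence complex (see \cite{ah}, \cite{abz} and \cite{mesh}). Another such theorem, for real homology, uses the vector domination number $\Gamma(G)$ of Aharoni, Berger and Meshulam \cite{abm}. None of $\epsilon$, $\tau$, $\Gamma$ can exceed the total domination number, so a single small dominating set makes all three bounds weak.

We improve \eqref{old} in two ways. First, we put weights on $G$ and consider only those dominating sets that carry an \emph{equilibrium}. We measure such a set by the number of nonpositive eigenvalues of its weighted adjacency matrix. This leads to the \emph{inertial domination number} $\iota(G)$, and we prove that over every field
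\begin{equation}\label{newone}
\pd(G)\leq n-\iota(G)\leq n-\max\{\epsilon(G),\tau(G)\}.
\end{equation}
The first inequality is an equality for chordal graphs, and $\iota(G)$ can be arbitrarily large when the total domination number is $2$. The proof applies Morse theory to the quadratic form of Motzkin and Straus \cite{ms} and does not delete vertices one at a time. Indeed, there are graphs on which \eqref{newone} is exact while every bound obtainable from the general inductive theorem \cite[Theorem 3.1]{ds} is off by at least $n/20$. This answers \cite[Question 7.1]{ds} in the negative. We do not determine how \eqref{newone} compares with the best possible use of Meshulam's edge-deletion recursion; see Question \ref{game}.

Second, for every graph without isolated vertices and every $s\geq2$, we prove
\begin{equation}\label{newtwo}
\pd\bigl(S/I(G)^{(s)}\bigr)\leq n-\max\{\epsilon(G)-s+2,\ \tau(G)-2s+3\}.
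\end{equation}
Each of the two terms is sharp for every $s$. In particular, the bound $n-\epsilon(G)$ holds without loss for the symbolic square, whose projective dimension is always at least $\pd(G)$.

The closest earlier work on \eqref{newtwo} is by Seyed Fakhari \cite{sf}. He showed that $\depth S/I(G)^{(s)}\geq\alpha_2(G)-s+1$ when $s=2$ or $G$ is chordal, where $\alpha_2(G)\leq\tau(G)$ is the star packing number. Hibi and Seyed Fakhari \cite{hs} give another bound for $s=2$. For ordinary powers, Wang and Lu \cite{wl} recently found an exact depth formula, which also treats the symbolic powers of bipartite graphs. Dupont Garc\'ia and Mart\'inez-Bernal \cite{dm} determined the regularity of all symbolic powers. We know of no earlier domination bound covering all graphs and all symbolic powers.

Section \ref{background} fixes notation and states the results we quote. In Section \ref{general} we define $\iota(G)$ and prove the first inequality in \eqref{newone}, and in Section \ref{comparison} we prove the second. Section \ref{exact} treats graphs for which our bound is exact. Section \ref{symbolic} is devoted to \eqref{newtwo}. We finish in Section \ref{last} with the examples showing sharpness and a question.

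\section{Preliminaries and Background}\label{background}

\subsection{Graph Theory}

Graphs are finite and simple, and may have no vertices. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices with a neighbor in $X$, and let $N[X]=X\cup N(X)$. For a set $F$ of edges, $N[F]$ means $N[X]$, where $X$ is the set of endpoints of edges in $F$. The least size of a maximal independent set is $i(G)$.

If $G$ has no isolated vertices, let $\gamma_0(X,G)$ be the least size of a set $D$ with $X\subseteq N(D)$. Following \cite{ds}, we put
\begin{enumerate}
\item $\gamma_0(G)=\gamma_0(V(G),G)$, the total domination number;
\item $\tau(G)=\max\{\gamma_0(X,G): X\text{ is independent}\}$;
\item $\epsilon(G)=\min\{|F|: F\subseteq E(G),\ N[F]=V(G)\}$.
\end{enumerate}

The independent sets of $G$ form the complex $\ind(G)$. Homology has coefficients in ${\bf k}$. For the empty graph, $\ind(G)=\{\emptyset\}$ and $\tilde H_{-1}(\ind(G))={\bf k}$.

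\subsection{Algebraic Background}

Let $S={\bf k}[x_v:v\in V(G)]$, with homogeneous maximal ideal $\mathfrak m$. For $s\geq 1$ we have
\[
I(G)^{(s)}=\bigcap_C\,(x_v:v\in C)^s,
\]
where $C$ runs over the vertex covers of $G$. We write $\depth(G)$ for $\depth S/I(G)$. It equals $|V(G)|-\pd(G)$ by the Auslander--Buchsbaum formula, and it is additive over disjoint unions.

Suppose the vertices of a graph $H$ have nonnegative integer weights $c_v$, and write $c(X)=\sum_{v\in X}c_v$. For an integer $r$, let $\Delta(H,c,r)$ be the complex of subsets of $V(H)$ that are disjoint from some vertex cover $C$ of $H$ with $c(C)\leq r$. For symbolic powers of edge ideals, Takayama's formula \cite{tak} reads as follows (see also \cite{mt}).

\begin{theorem}[Takayama's Formula]\label{takayama}
Let $c\in\mathbb Z^{V(G)}$ and $\sigma=\{v:c_v<0\}$. If $\sigma$ is not independent, all local cohomology of $S/I(G)^{(s)}$ vanishes in degree $c$. Otherwise, for all $j$,
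\[
\dim H^{|\sigma|+j}_{\mathfrak m}\bigl(S/I(G)^{(s)}\bigr)_c=\dim\tilde H_{j-1}\bigl(\Delta(G-N[\sigma],\,c,\,s-1-c(N(\sigma)))\bigr).
\]
\end{theorem}

Taking $s=1$ gives Hochster's description of depth.

\begin{corollary}\label{hochster}
The number $\depth(G)$ is the least value of $|\sigma|+j$ such that $\sigma$ is independent and $\tilde H_{j-1}(\ind(G-N[\sigma]))\neq0$. In particular, $\depth(G)\leq i(G)$.
\end{corollary}

\subsection{Morse Theory on a Simplex}

Let $b\in\R^V$ have positive entries, and let $q$ be a polynomial on $\R^V$. Put
\[
P=\{y\in\R^V:y\geq0,\ b\cdot y=1\},\qquad P_t=\{y\in P:q(y)\leq t\}.
\]
A point $y\in P$ with support $W$ is \emph{critical} (a Karush--Kuhn--Tucker point) if, for some $\lambda\in\R$, we have $\partial_vq(y)\geq\lambda b_v$ for all $v$, with equality for $v\in W$. It is \emph{nondegenerate} if these inequalities are strict for $v\notin W$ and the Hessian of $q$ at $y$ is nondegenerate on $\{z\in\R^W:b\cdot z=0\}$. Its \emph{Morse index} is the number of negative eigenvalues of this restricted form. We need the two basic theorems of Morse theory on manifolds with corners; see \cite[Chapter 3]{jjt}.

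\begin{theorem}\label{morse}
Let $t<t'$ be noncritical values of $q$ on $P$. If no critical point has its value in $[t,t']$, then $P_t$ is a deformation retract of $P_{t'}$. If exactly one does, and it is nondegenerate of Morse index $k$, then $P_{t'}$ is homotopy equivalent to $P_t$ with a $k$-cell attached.
\end{theorem}

\section{A General Bound for Projective Dimension}\label{general}

For a symmetric matrix $A$ indexed by $V$ and a set $W\subseteq V$, let $A_W$ denote the principal submatrix on $W$.

\begin{definition}
A \emph{weighting} of a graph $G$ with vertex set $V$ is a pair $(A,b)$. Here $b\in\R^V$ has positive entries, and $A=(a_{uv})$ is a real symmetric matrix with $a_{uv}>0$ if $(u,v)$ is an edge and $a_{uv}=0$ otherwise. An \emph{equilibrium} is a nonnegative vector $x\in\R^V$ such that
\[
(Ax)_v\geq b_v\ \text{ for all }v,\qquad (Ax)_v=b_v\ \text{ whenever }x_v>0.
\]
If $x$ has support $W$, its \emph{index} is the number of nonpositive eigenvalues of $A_W$, counted with multiplicity. With the convention $\min\emptyset=\infty$, define
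\[
\mu(G)=\max_{(A,b)}\ \min\{\text{index of }x: x\text{ is an equilibrium of }(A,b)\}.
\]
The \emph{inertial domination number} of $G$ is
\[
\iota(G)=\min\{|\sigma|+\mu(G-N[\sigma]):\sigma\text{ is independent}\}.
\]
\end{definition}

The inequalities force $N(W)=V$, while the equalities forbid any surplus on $W$ itself. This is how a weighting rules out dominating sets. For instance, the middle edge of the four-vertex path dominates it, but the adjacency matrix with $b=(2,1,1,2)$ has no equilibrium.

\begin{observation}\label{basic}
\begin{enumerate}
\item The index of an equilibrium is at least the size of any independent subset of its support.
\item $\mu(G)=0$ exactly when $G$ is empty, and $\mu(G)=\infty$ if $G$ has an isolated vertex.
\item $\mu$ and $\iota$ are superadditive over disjoint unions.
\end{enumerate}
\end{observation}

\begin{proof}
The index is the largest dimension of a subspace of $\R^W$ on which $z^TAz\leq0$. This gives (1), which is Cvetkovi\'c's inertia bound \cite{cv}. Part (2) follows from (1) and $N(W)=V$. For (3), use block diagonal weightings.
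\end{proof}

The next theorem is the main tool of this section.

\begin{theorem}\label{connected}
If $G$ is nonempty, then $\ind(G)$ is $(\mu(G)-2)$-connected. If $\mu(G)=\infty$, it is contractible.
\end{theorem}

To prove it we must first move $b$ into general position.

\begin{lemma}\label{perturb}
Suppose every equilibrium of $(A,b)$ has index at least $m$, where $m\leq\infty$. Then the same holds for $(A,b')$ whenever $b'$ is close enough to $b$.
\end{lemma}

\begin{proof}
Otherwise there are vectors $b^{(k)}\to b$ and equilibria $x^{(k)}$ of $(A,b^{(k)})$ of index less than $m$. We may assume that all $x^{(k)}$ have the same support $W$. Each $v\in W$ has a neighbor $u\in W$, and $a_{uv}x^{(k)}_v\leq b^{(k)}_u$. So the sequence is bounded, and a subsequence converges to an equilibrium of $(A,b)$ with support $W'\subseteq W$. The matrix $A_{W'}$ has no more nonpositive eigenvalues than $A_W$, so this equilibrium has index less than $m$, a contradiction.
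\end{proof}

\begin{proof}[Proof of Theorem \ref{connected}]
Choose a weighting $(A,b)$ all of whose equilibria have index at least $\mu(G)$. By Lemma \ref{perturb} we may perturb $b$, so we may assume the following for all nonempty $W\subseteq V$.
\begin{enumerate}
\item[(a)] If $A_W$ is singular, then $b_W$ is not in its image.
\item[(b)] If $A_W$ is invertible and $v\notin W$, then $b_v\neq\sum_{w\in W}a_{vw}(A_W^{-1}b_W)_w$.
\item[(c)] The numbers $b_W^TA_W^{-1}b_W$, for $A_W$ invertible, are pairwise distinct.
\end{enumerate}
Indeed, each condition excludes a proper algebraic set of vectors $b$. For (c), note that the quadratic form $b_W^TA_W^{-1}b_W$ involves exactly the variables indexed by $W$.

Consider $q(y)=\frac12y^TAy$ on the simplex $P$. This function is nonnegative and vanishes exactly at the points with independent support. Thus $P_0$ is a subcomplex of $P$ isomorphic to $\ind(G)$.

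Let $y$ be a critical point with $q(y)>0$ and support $W$. Then $Ay\geq\lambda b$ with equality on $W$, and pairing with $y$ gives $\lambda=2q(y)>0$. Hence $x=y/\lambda$ is an equilibrium. By (a), $A_W$ is invertible. Therefore $x_W=A_W^{-1}b_W$, and
\[
\frac1{2q(y)}=b\cdot x=b_W^TA_W^{-1}b_W.
\]
It follows that there are finitely many such critical points, and by (c) they have distinct values.

By (b), the inequalities $(Ay)_v\geq\lambda b_v$ are strict for $v\notin W$. For $z\in\R^W$ we have $b\cdot z=x^TAz$, so $Z=\{z\in\R^W:b\cdot z=0\}$ is the orthogonal complement of $x$ with respect to $A_W$. Since $x^TAx=b\cdot x>0$, the restriction of $A_W$ to $Z$ is nondegenerate and has as many negative eigenvalues as $A_W$. Thus $y$ is nondegenerate, and its Morse index is the index of $x$, which is at least $\mu(G)$.

Now let $t>0$ be smaller than every positive critical value. By Theorem \ref{morse}, $P$ is obtained from $P_t$, up to homotopy, by attaching cells of dimension at least $\mu(G)$. Such cells do not affect $\pi_j$ for $j\leq\mu(G)-2$. As $P$ is contractible, $P_t$ is $(\mu(G)-2)$-connected. If $\mu(G)=\infty$, there are no cells and $P_t$ is contractible.

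Finally, the subcomplex $P_0$ is a retract of an open neighborhood in $P$. By compactness this neighborhood contains $P_t$ for small $t$. So $P_0$ is a retract of $P_t$, and inherits its connectivity.
\end{proof}

\begin{theorem}\label{main}
For any graph $G$ on $n$ vertices, and over any field,
\[
\pd(G)\leq n-\iota(G).
\]
\end{theorem}

\begin{proof}
Choose $\sigma$ and $j$ attaining $\depth(G)$ in Corollary \ref{hochster}. Then $j\geq\mu(G-N[\sigma])$. This follows from Theorem \ref{connected} if $G-N[\sigma]$ is nonempty, and both sides are zero otherwise. Hence $\depth(G)\geq\iota(G)$.
\end{proof}

\begin{remark}
The critical points of the Motzkin--Straus form have been studied in optimization; see \cite{btp} and its references. What we use here is that their Morse indices control the topology of the zero set.
\end{remark}

\section{Comparison with Other Domination Parameters}\label{comparison}

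We now show that Theorem \ref{main} contains both upper bounds in \eqref{old}. The version with deleted edges will be needed in Section \ref{symbolic}.

\begin{theorem}\label{compare}
Let $G$ have no isolated vertices. Then $\iota(G)\geq\max\{\epsilon(G),\tau(G)\}$. More generally, for any set $F$ of edges,
\[
\iota(G-N[F])\geq\max\{\epsilon(G)-|F|,\ \tau(G)-2|F|\}.
\]
\end{theorem}

Very special weightings suffice for this: the ordinary adjacency matrix, together with a rapidly decreasing vector $b$. The configuration they produce resembles those found by the combinatorial arguments of Haxell \cite{hax} and Meshulam \cite{mesh}.

\begin{lemma}\label{order}
Let $H$ be a nonempty graph with $\mu(H)<\infty$, and let $\prec$ be a linear order on $V=V(H)$. There is a map $p:V\to V$, sending each vertex to one of its neighbors, such that
\begin{enumerate}
\item $p(p(w))=w$ for every $w$ in the image of $p$, and
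\item the set $J=\{p(v):v\in V,\ v\prec p(v)\}$ is independent, with $|J|\leq\mu(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=|V|$, let $A$ be the adjacency matrix, and put $b_v=n^{-j}$ when $v$ is the $j$th vertex. This weighting has an equilibrium $x$ of index at most $\mu(H)$. Let $W$ be its support. Every vertex $v$ has fewer than $n$ neighbors, so it has a neighbor $p(v)\in W$ with $x_{p(v)}>b_v/n$. If $z\in W$ is adjacent to $p(v)$, then $b_z=(Ax)_z>b_v/n$. Therefore
\begin{equation}\label{earlier}
z\in W\text{ and }z\text{ is adjacent to }p(v)\quad\Longrightarrow\quad z\preceq v.
\end{equation}

In particular, each $w\in W$ is the last neighbor of $p(w)$ in $W$. So $p$ is injective on $W$ and permutes it. Also $p(p(w))\preceq w$ by \eqref{earlier}. A permutation of a finite ordered set that increases no element is the identity, which proves (1).

Suppose that $u\prec p(u)$ and $v\prec p(v)$, and that $p(u)$ and $p(v)$ are adjacent. Then \eqref{earlier} gives $p(v)\preceq u\prec p(u)\preceq v\prec p(v)$, which is absurd. So $J$ is an independent subset of $W$, and Observation \ref{basic}(1) proves (2).
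\end{proof}

\begin{corollary}\label{mubound}
If $H$ has no isolated vertices, then $\mu(H)\geq\max\{\epsilon(H),\tau(H)\}$.
\end{corollary}

\begin{proof}
We may assume that $H$ is nonempty and $\mu(H)<\infty$. Let $X$ be an independent set attaining $\tau(H)$, and apply Lemma \ref{order} to an order that lists $X$ first. Every $v\in X$ precedes $p(v)$, so $X\subseteq N(J)$ and $\tau(H)\leq|J|$.

The edges $(w,p(w))$, for $w$ in the image of $p$, form a matching $F$ with $N[F]=V(H)$. The later endpoint of each lies in $J$, so $\epsilon(H)\leq|J|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
Let $\sigma$ be an independent set of $G-N[F]$ attaining $\iota(G-N[F])$, and put $H=G-N[F]-N[\sigma]$. Then $\mu(H)$ is finite, so $H$ has no isolated vertices. By Corollary \ref{mubound}, it suffices to show that
\[
\epsilon(G)\leq|F|+|\sigma|+\epsilon(H)\quad\text{and}\quad\tau(G)\leq2|F|+|\sigma|+\tau(H).
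\]
For the first, combine $F$, one edge of $G$ at each vertex of $\sigma$, and a set of edges attaining $\epsilon(H)$.

For the second, let $X$ be independent in $G$. Every vertex of $N[F]$ is adjacent to an endpoint of an edge in $F$. For $v\in\sigma$, the set $X\cap N[v]$ is either $\{v\}$ or a subset of $N(v)$, so it lies in the neighborhood of a single vertex of $G$. The rest of $X$ lies in $H$ and needs at most $\tau(H)$ further vertices.
\end{proof}

\section{Chordal Graphs and a Graph on Twenty Vertices}\label{exact}

Dao and Schweig give a separate argument for the formula $\pd(G)=n-i(G)$ for chordal graphs \cite[Corollary 5.6]{ds}, as it does not follow from \eqref{old}. It does follow from Theorem \ref{main}.

\begin{theorem}\label{chordal}
If $G$ is chordal, then $\iota(G)=i(G)$, and equality holds in Theorem \ref{main}.
\end{theorem}

\begin{proof}
We know that $\iota(G)\leq\depth(G)\leq i(G)$. Also $i(G)\leq|\sigma|+i(G-N[\sigma])$ for every independent set $\sigma$. So it suffices to prove $\mu(H)\geq i(H)$ for each nonempty chordal graph $H$ with $\mu(H)<\infty$.

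Apply Lemma \ref{order} to a perfect elimination order, that is, one in which the later neighbors of each vertex form a clique. Let $v$ be any vertex and put $z=p(v)$. If $z\in J$, then $v\in N[J]$. Otherwise, since $z=p(v)=p(p(z))$, both $v$ and $p(z)$ come after $z$. Hence $p(z)\in J$, and $v$ is equal or adjacent to $p(z)$. Thus $J$ is a maximal independent set, and $i(H)\leq|J|\leq\mu(H)$.
\end{proof}

\begin{example}
Attach $m\geq1$ leaves to each end of an edge. The resulting tree has $\gamma_0=2$, so $\epsilon$, $\tau$ and $\Gamma$ are all at most $2$, whereas $\iota=m+1$.
\end{example}

We next compare Theorem \ref{main} with the general scheme of \cite{ds}. Let $\mathcal C$ be a class of graphs closed under deleting vertices. Call $f:\mathcal C\to\R$ \emph{admissible} if $f(G)\leq|V(G)|$ for edgeless $G$, and every other $G\in\mathcal C$ has vertices $v_1,\dots,v_k$, with $k\geq1$, such that
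\begin{equation}\label{admissible}
f(G)\leq f(G_j-N[v_{j+1}])+1\quad(0\leq j<k),\qquad f(G)\leq f(G_k-Z)+|Z|.
\end{equation}
Here $G_j=G-v_1-\dots-v_j$, and $Z$ is the set of isolated vertices of $G_k$. By \cite[Theorem 3.1]{ds}, every admissible function satisfies $\pd(G)\leq|V(G)|-f(G)$. Question 7.1 there asks whether the largest admissible function gives equality, provided that projective dimensions in $\mathcal C$ do not depend on the field.

\begin{definition}
Let $Q$ be the following graph on $\mathbb Z/20$, where distance means cyclic distance. The set $O$ of odd vertices is independent. An odd vertex and an even vertex are adjacent when their distance is at least $3$. Two even vertices are adjacent when their distance is at least $6$.
\end{definition}

\begin{theorem}\label{twenty}
Let $G$ be the disjoint union of $t$ copies of $Q$. Then $\iota(G)=\depth(G)=3t$. On the other hand, $\gamma_0(G)=2t$, and $f(G)\leq2t$ for every admissible function on a class containing $G$. The projective dimensions of the induced subgraphs of $G$ do not depend on the field.
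\end{theorem}

\begin{proof}
Every vertex of $Q$ is adjacent to $0$ or $10$, so $\gamma_0(G)=2t$. Translation by $2$ is an automorphism of $Q$. The facets of $\ind(Q)$ are $O$ and, for even $e$, the triangles
\begin{equation}\label{triangles}
\{e,e+2,e+4\},\qquad\{e,e+1,e+2\},\qquad\{e-1,e,e+1\}.
\end{equation}
In particular $i(Q)=3$.

We first show that $\mu(Q)\geq3$. Let all $b_v=1$. Give an edge weight $1$ if its ends are at distance $3$, weight $2$ if they are at distance $5$, $7$ or $9$, and weight $17$ if both ends are even. Suppose $x$ is an equilibrium of index at most $2$. Its support $W$ then contains no three independent vertices.

Call an even vertex $e$ \emph{heavy} if $x_e\geq1/16$. An odd vertex has eight edges, each of weight at most $2$, so it has a heavy neighbor. No even vertex of $W$ has a heavy neighbor, since $17/16>1$. Thus the heavy vertices form an independent set of size at most $2$ whose neighborhood contains $O$. This set is not contained in any $\{e,e+2\}$, because $e+1$ is adjacent to neither vertex. After a translation it is therefore $\{-2,2\}$. No other even vertex lies in $W$, as it would complete an independent triple.

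The inequalities at $1$ and $-1$ now give $x_{-2},x_2\geq1$. Any other odd vertex $v$ is at distance at least $5$ from $2$ or from $-2$, so $(Ax)_v\geq2$ and $v\notin W$. Hence $W\subseteq\{\pm1,\pm2\}$ and $(Ax)_0=0$, a contradiction.

In $Q-N[0]$, the nonadjacent vertices $-2$ and $2$ have no common neighbor. The same holds for $-1$ and $3$ in $Q-N[1]$. By Corollary \ref{mubound} and Observation \ref{basic}(2), we get $\mu(Q-N[v])\geq2$ for all $v$. If $\sigma$ is an independent pair, then $Q-N[\sigma]$ is nonempty and so $\mu(Q-N[\sigma])\geq1$. Therefore $\iota(Q)\geq3$, and
\[
3t\leq\iota(G)\leq\depth(G)\leq i(G)=3t.
\]

Next consider any induced subcomplex of $\ind(Q)$. Collapse its triangles of the three types in \eqref{triangles}, in that order, through the edges $\{e,e+4\}$, $\{e,e+2\}$ and $\{e,e+1\}$ respectively. Each of these edges is free when its turn comes. What remains is the union of a graph and a face of $O$, so it is homotopy equivalent to a graph. Corollary \ref{hochster} and additivity of depth now give the statement about fields.

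For $\ind(Q-1)$, the remaining complex consists of the simplex $O\setminus\{1\}$, some pendant edges, and the path $-1,0,2,3$. Thus $\tilde H_1(\ind(Q-1))\neq0$. Also, $\{-2,2\}$ is a maximal independent set of $Q-0$. Hence $\depth(Q-v)\leq2$ for every vertex $v$.

Finally, for an induced subgraph $H$ of $G$, let $g(H)$ be $\depth(H)$ minus the number of the $t$ copies of $Q$ that lie entirely in $H$. For every vertex $v$ of $H$,
\begin{equation}\label{gstep}
g(H)\geq\min\{g(H-N[v])+1,\ g(H-v)\}.
\end{equation}
Indeed, if $v$ lies in an intact copy, then $g(H-v)\leq g(H)$ by the previous paragraph. Otherwise all three graphs have the same intact copies, and \eqref{gstep} is the corresponding inequality for depth, which is \cite[Lemma 3.2]{ds}.

Let $f$ be admissible. We show $f(H)\leq g(H)$ by induction on $|V(H)|$, the edgeless case being clear. By \eqref{admissible} and induction, $f(H)$ is at most $g(H_k)$ and at most each $g(H_j-N[v_{j+1}])+1$. Applying \eqref{gstep} to $H_{k-1},\dots,H_0$ in turn gives $f(H)\leq g(H)$. In particular, $f(G)\leq g(G)=2t$.
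\end{proof}

Taking $\mathcal C$ to be the class of induced subgraphs of $Q$ gives a negative answer to \cite[Question 7.1]{ds}.

\section{Domination Parameters and Symbolic Powers}\label{symbolic}

The following theorem transfers lower bounds on the depth of edge ideals to their symbolic powers. Its shape is similar to that of the formula of Wang and Lu \cite{wl} for ordinary powers, but the proof is independent of theirs.

\begin{theorem}\label{transfer}
Let $G$ be a graph with at least one edge, and let $s\geq2$. Then
\[
\depth S/I(G)^{(s)}\geq\min\Bigl\{\depth(G),\ 1+\min_F\depth(G-N[F])\Bigr\},
\]
where $F$ runs over the sets of edges with $1\leq|F|\leq s-1$.
\end{theorem}

Before giving the proof, we deduce \eqref{newtwo}.

\begin{corollary}\label{powers}
Let $G$ be a graph on $n\geq2$ vertices, none of them isolated. For every $s\geq2$,
\[
\pd\bigl(S/I(G)^{(s)}\bigr)\leq n-\max\{\epsilon(G)-s+2,\ \tau(G)-2s+3\}.
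\]
\end{corollary}

\begin{proof}
By Theorems \ref{main} and \ref{compare}, each term in the minimum of Theorem \ref{transfer} is at least $1+\epsilon(G)-(s-1)$ and at least $1+\tau(G)-2(s-1)$. Now apply the Auslander--Buchsbaum formula.
\end{proof}

We need two lemmas on vertex covers. For nonnegative weights $c$ on a graph $H$, let $\Lambda(H,c,r)$ be the complex of sets \emph{contained} in some vertex cover $C$ with $c(C)\leq r$. The exchange step in the first lemma goes back to Nemhauser and Trotter \cite{nt}. It is also used in \cite{dm}, where the homological degrees of the complexes $\Delta(H,c,r)$ are bounded from above. We need to bound them from below.

\begin{lemma}\label{covers}
Suppose $H$ has no isolated vertices and $\Lambda=\Lambda(H,c,r)$ has nonzero reduced homology. Then for every independent set $B$ there is a vertex cover $C$ of $H-N[B]$ with $c(B)+c(C)\leq r$.
\end{lemma}

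\begin{proof}
Suppose this fails for $B$. Filter the augmented chain complex of $\Lambda$ by the number of vertices that a face has in $B$. The graded pieces are direct sums of shifted augmented chain complexes of
\[
\Lambda_Y=\{Z\subseteq V(H)\setminus B:Y\cup Z\in\Lambda\},\qquad Y\subseteq B,\ Y\in\Lambda.
\]
We reach a contradiction by showing that each $\Lambda_Y$ is a cone.

Take a vertex cover $C_0\supseteq Y$ with $c(C_0)\leq r$, and put $X_0=B\setminus C_0$. Then $C_0$ contains three disjoint sets: $B\setminus X_0$, $N(X_0)$, and a vertex cover of $H-N[B]$. Our assumption on $B$ therefore forces $c(N(X_0))<c(X_0)$. Choose $X\subseteq B\setminus Y$ maximizing $c(X)-c(N(X))$. The maximum is positive, so $X$ is nonempty, and hence so is $N(X)$.

For any vertex cover $C$ of $H$, the set $C^*=(C\setminus X)\cup N(X)$ is again a vertex cover. Put $X'=X\setminus C$. Then $N(X')\subseteq N(X)\cap C$, and the choice of $X$ gives
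\[
c(N(X)\setminus C)\leq c(N(X))-c(N(X'))\leq c(X)-c(X')=c(X\cap C).
\]
Thus $c(C^*)\leq c(C)$. If $C$ contains $Y\cup Z$ with $Z\cap B=\emptyset$, then $C^*$ contains $Y\cup Z\cup N(X)$. So every vertex of $N(X)$ is a cone point of $\Lambda_Y$.
\end{proof}

\begin{lemma}\label{hall}
Every graph $H$ without isolated vertices has an independent set $B$ with the following property: if $C$ is any vertex cover of $H-N[B]$, then $V(H)$ is the union of at most $|B|+|C|$ edges.
\end{lemma}

\begin{proof}
Choose an independent set $B$, possibly empty, maximizing $|B|-|N(B)|$. For $Y\subseteq N(B)$, the neighbors of $B\setminus N(Y)$ lie in $N(B)\setminus Y$, so maximality gives $|B\cap N(Y)|\geq|Y|$. By Hall's theorem, $N(B)$ can be matched into $B$. Hence we can cover $N[B]$ using one edge at each vertex of $B$.

Let $M=V(H)\setminus(N[B]\cup C)$. For $Y\subseteq M$, the set $B\cup Y$ is independent and has neighborhood $N(B)\cup(N(Y)\cap C)$. So maximality gives $|N(Y)\cap C|\geq|Y|$. Thus $M$ can be matched into $C$, and we can cover $M\cup C$ using one edge at each vertex of $C$.
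\end{proof}

\begin{proposition}\label{descent}
Let $c$ be a nonnegative integer weight vector on a graph $H$, and suppose that $\Delta=\Delta(H,c,r)$ satisfies $\tilde H_{j-1}(\Delta)\neq0$. Then either $\Delta=\ind(H)$, or there are a set $F$ of edges of $H$ and an integer $p\geq1$ such that
\[
1\leq|F|\leq r\qquad\text{and}\qquad\tilde H_{j-p-1}(\ind(H-N[F]))\neq0.
\]
\end{proposition}

\begin{proof}
Put $t=c(V(H))-r$. The faces of $\Delta$ are the subsets of independent sets of weight at least $t$. If $t\leq0$ then $\Delta=\ind(H)$, so assume $t>0$.

List as $M_1,\dots,M_\ell$ the independent sets of weight at least $t$ that contain no vertex of weight zero. These sets are nonempty. Write $M_R=\bigcup_{i\in R}M_i$ and $K(T)=\ind(H-N(T))$. A set belongs to $K(M_i)$ exactly when its union with $M_i$ is independent. Hence
\[
\Delta=\bigcup_iK(M_i),\qquad\bigcap_{i\in R}K(M_i)=K(M_R)\quad\text{for }R\neq\emptyset.
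\]

The reduced homology of $\Delta$ is computed by the Mayer--Vietoris double complex $\bigoplus_{R\neq\emptyset}\tilde C_\bullet(K(M_R))$ of augmented chains, in which $R$ has degree $|R|-1$. Filter it by $|M_R|$. The associated graded complex is
\[
\bigoplus_T L_T\otimes\tilde C_\bullet(K(T)).
\]
Here $T$ runs over the distinct unions $M_R$. The complex $L_T$ has basis $\{R:M_R=T\}$, and its differential is the simplicial boundary with all terms of smaller union omitted. By the K\"unneth formula, there are $T$ and $p$ with
\[
H_p(L_T)\neq0\qquad\text{and}\qquad\tilde H_{j-p-1}(K(T))\neq0.
\]

A vertex of $T\setminus N(T)$ would be a cone point of $K(T)$. So the nonempty graph $H[T]$ has no isolated vertices, and $K(T)=\ind(H-N[T])$. In particular $T$ is not one of the $M_i$. Thus $L_T$ vanishes in degree zero, and $p\geq1$.

Now $L_T$ is the chain complex of the full simplex on $\{i:M_i\subseteq T\}$ relative to the subcomplex $\mathcal N=\{R:M_R\neq T\}$. Therefore $\tilde H_{p-1}(\mathcal N)\neq0$. The complex $\mathcal N$ is the nerve of the nonempty simplices $T\setminus M_i$ with $M_i\subseteq T$. These are exactly the vertex covers of $H[T]$ of weight at most $r'=c(T)-t$, and $r'\leq r$. By the nerve theorem \cite[Theorem 10.6]{bj}, $\Lambda(H[T],c,r')$ has nonzero reduced homology.

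Choose $B$ for $H[T]$ as in Lemma \ref{hall}, and then choose $C$ as in Lemma \ref{covers}. All weights on $T$ are at least $1$, so $|B|+|C|\leq r$. Hence $T$ is the set of endpoints of a set $F$ of edges with $1\leq|F|\leq r$, and $K(T)=\ind(H-N[F])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
By Theorem \ref{takayama}, we can write $\depth S/I(G)^{(s)}=|\sigma|+j$, where $\sigma$ is independent, $H=G-N[\sigma]$, and $\tilde H_{j-1}(\Delta(H,c,r))\neq0$ for some nonnegative $c$ and some $r\leq s-1$. If this complex is $\ind(H)$, then $|\sigma|+j\geq\depth(G)$ by Corollary \ref{hochster}.

Otherwise take $F$ and $p$ from Proposition \ref{descent}. Since the edges of $F$ lie in $H$, the set $\sigma$ is an independent set of $G-N[F]$, and deleting its closed neighborhood there leaves $H-N[F]$. Corollary \ref{hochster} gives
\[
\depth(G-N[F])\leq|\sigma|+j-p\leq|\sigma|+j-1.\qedhere
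\]
\end{proof}

\section{Further Remarks}\label{last}

We first check that neither term in Corollary \ref{powers} can be improved.

\begin{example}\label{sharp}
Fix $s\geq2$ and $t\geq0$. Start with a complete bipartite graph with sides $X$ and $Y$, attach a leaf to each vertex, and add $t$ disjoint edges as new components. Call the result $G$. Suppose $c$ is positive on $X\cup Y$ and zero elsewhere, with $c(X)=c(Y)=s-1$.

A vertex cover of weight at most $s-1$ contains one side, misses the other, and so contains the leaves attached to the other. Hence $\Delta(G,c,s-1)$ is the join of a disjoint union of two simplices with $t$ copies of $S^0$. It is homotopy equivalent to $S^t$, and Theorem \ref{takayama} gives
\[
\depth S/I(G)^{(s)}\leq t+1.
\]

If $|X|=1$ and $|Y|=s-1$, then the leaves attached to $Y$ require distinct edges, so $\epsilon(G)-s+2\geq t+1$. If $|X|=|Y|=s-1$, then the attached leaves, together with one end of each added edge, show that $\tau(G)-2s+3\geq t+1$. Thus each term of Corollary \ref{powers} gives equality for every $s\geq2$ and every positive value of that term.
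\end{example}

\begin{remark}
For $s=2$, Corollary \ref{powers} gives $\depth S/I(G)^{(2)}\geq\max\{\epsilon(G),\tau(G)-1\}$, which contains the bound $\alpha_2(G)-1$ of \cite{sf}. The second family in Example \ref{sharp} has $2s-2+t$ pairwise disjoint closed neighborhoods. So for $s\geq3$, the bound $\alpha_2(G)-s+1$, valid for chordal graphs, does not extend to all graphs.
\end{remark}

\begin{remark}
Theorem \ref{connected} concerns homotopy groups. Together with Corollary \ref{mubound} and the proof of Theorem \ref{chordal}, it recovers in homotopical form the known connectivity bounds for $\ind(G)$ in terms of $\epsilon(G)$, $\tau(G)$ and, for chordal graphs, $i(G)$. The homological versions are collected in \cite[Section 6]{ds}.
\end{remark}

Meshulam's argument \cite{mesh} deletes edges rather than vertices. Its optimal value is the function $\psi$ that is $0$ on the empty graph, is $\infty$ on other edgeless graphs, and otherwise satisfies
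\[
\psi(G)=\max_{e\in E(G)}\min\{\psi(G-e),\ 1+\psi(G-N[e])\}.
\]
As with $\mu$, the complex $\ind(G)$ is $(\psi(G)-2)$-connected. Theorem \ref{twenty} says nothing about this recursion, and we leave the comparison open.

\begin{question}\label{game}
Does either of $\mu(G)$ and $\psi(G)$ always bound the other?
\end{question}

\end{document}
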